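\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RE}{\operatorname{Re}}
\begin{document}

\title{Sign of the dipolar and zero-point corrections to the magnetic susceptibility of condensed $^3$He}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlated zero-point polarization of the atoms has been proposed to add a paramagnetic term of $0.1$--$1$\% to the electronic susceptibility of condensed $^3$He. We prove that, for a class of model atoms which includes harmonic and screened Coulomb binding, nuclear motion and dipolar coupling can only increase the orbital diamagnetism. This holds to all orders in the coupling and in the mass ratio, for any number of distinguishable atoms in any potential, at any temperature and field. We also give a sharp lower bound on the $R^{-6}$ pair enhancement. The spin term is bounded for the full Coulomb system, at second order in the spin-dependent forces, and the bound is of order $10^{-7}$ of the diamagnetism.
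\end{abstract}

\maketitle

Measurements on liquid $^3$He have raised the question of whether helium keeps its atomic diamagnetism when it condenses. A new determination of the nuclear contribution largely reconciled them with theory \cite{gould}, but the liquid and gas data still disagree \cite{plj}. We use atomic units, absorb $1/c$ into the field $B$, and write $\chi=-\partial^2F/\partial B^2|_{B=0}$, where $F$ is the free energy of the sample. For fixed nuclei, zero temperature and a field along $z$,
\begin{equation}
\chi=-\frac14\Big\langle\sum\rho^2\Big\rangle+\frac12\sum_{n\ne0}\frac{|\langle n|L_z+2S_z|0\rangle|^2}{E_n-E_0},
\label{vv}
\end{equation}
where $\rho$ is the distance of an electron from the $z$ axis. A free helium atom with a clamped nucleus has only the first term, $\chi_0=-0.3978$.

The free atom is now known very accurately, and the finite mass of the $^3$He nucleus increases $|\chi_0|$ by $0.056$\% \cite{bw2,plj}. Less is known about the condensed phases. Pair calculations, which go back to work on two hydrogen atoms \cite{mp}, indicate a change below $1$\% \cite{bw1,plj}. The diamagnetic inequality \cite{simon} is non-perturbative, but gives only $\chi\le0$. Gov \cite{gov} argued that anisotropic zero-point motion mixes the $s$ and $p$ levels with an amplitude $\lambda\sim10^{-2}$, that the resulting dipoles are correlated, and that the net effect is a paramagnetic term $10^5\lambda^4|\chi_0|$ per atom. We show here that the orbital effect of such motion and correlations is diamagnetic, whatever their strength, and that the spin effect is negligible. We know of no earlier result that fixes this sign beyond low-order perturbation theory.

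We first specify the model. Nucleus $i=1,\dots,N$ has mass $M$ and position $X_i$. It carries two electrons of opposite spin at $X_i+x_{is}$, $s=1,2$, and has the dipole moment $d_i=-x_{i1}-x_{i2}$. With $A(r)=\frac12B\hat z\times r$ and laboratory momenta $P_i,p_{is}$,
\begin{align}
H={}&\sum_i\frac{[P_i-2A(X_i)]^2}{2M}+\sum_{is}\frac{[p_{is}+A(X_i+x_{is})]^2}{2}\nonumber\\
&+\sum_iV(x_i)+U(X)-f(X)\cdot x+\tfrac12x\cdot T(X)x .
\label{ham}
\end{align}
No Born--Oppenheimer approximation is made. The potential $U$ is any continuous confining function of all the nuclear positions, so it may have anisotropic double wells. The force $f$ polarizes the atoms according to the positions of their neighbors, and produces $s$--$p$ mixing of any size. The real symmetric matrix $T$ couples the electrons. Both $f$ and $T$ are bounded and continuous. The binding potential is
\begin{align}
V(x_i)&=\tfrac12\sum_{ss'}\kappa_{ss'}\,x_{is}\cdot x_{is'}+\sum_sv(|x_{is}|),\nonumber\\
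v(r)&=-\int_0^\infty e^{-ur^2}\nu(du),
\label{pot}
\end{align}
where $\kappa$ is positive definite, $\kappa_{11}=\kappa_{22}$, $\nu$ is a positive measure, and $|v|\le{\rm const}\,(1+1/r)$. We require for all $X$ that
\begin{equation}
T_{ii}(X)\le0,\qquad \kappa+T(X)\ge\delta>0,
\label{cond}
\end{equation}
where $T_{ii}$ is the block of $T$ within atom $i$ and $\kappa$ acts on each atom.

The class (\ref{pot}) contains harmonic and Coulomb binding. It also contains the Hartree potential of a nucleus screened by one electron whose density is a positive mixture of Gaussians, such as $e^{-2\zeta r}$. This follows from
\[
\frac{2-\operatorname{erf}(ur)}{r}=\frac{2}{\sqrt\pi}\Big(\int_0^\infty+\int_u^\infty\Big)e^{-y^2r^2}dy .
\]
The dipolar interaction is $\frac12\sum_{i\ne j}d_i\cdot\Theta_{ij}d_j$, with $\Theta_{ij}=(1-3\hat R\hat R)/R^3$ and $R=|X_i-X_j|$. It has $T_{ii}=0$. To check stability, replace each dipole by a uniformly polarized ball of diameter $\sigma$ \cite{onsager}, which leaves $\Theta_{ij}$ unchanged for $R\ge\sigma$. Each ball has self-energy $4d_i^2/\sigma^3$. The total field energy is non-negative, and is at most $12\sum d_i^2/\sigma^3$ when no balls overlap. Thus $\Theta\ge-8/\sigma^3$, and without overlaps $\Theta\le16/\sigma^3$. A term $4d_i^2/\sigma^3$ in $V$ therefore secures (\ref{cond}). Some such term is needed, since Coulomb atoms with a bilinear coupling have no ground state.

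Let $F$ be the free energy of (\ref{ham}) for distinguishable atoms. Let $F_0$ be that of one atom with the same $V$, a clamped nucleus and $U=f=T=0$. Our main result is that, for every $N$, $M$, $B$ and temperature,
\begin{equation}
F(B)-F(0)\ge N\,[F_0(B)-F_0(0)] .
\label{main}
\end{equation}
Both sides are even in $B$, so $\chi\le N\chi_0<0$, where $\chi_0$ refers to the same model atom. The field direction is arbitrary, since $U$, $f$ and $T$ are. Equality holds for uncoupled clamped atoms.

Distinguishable atoms describe the bcc and hcp solids above the millikelvin exchange scale, and are what Ref.~\cite{gov} uses for the liquid too. For the degenerate liquid we note that the proof also applies to fixed nuclei. At zero temperature it shows that the field raises the Born--Oppenheimer surface, at every $X$, by at least $N$ times the atomic shift. By the min-max principle every nuclear level on this surface rises by at least as much. Within the Born--Oppenheimer approximation the result therefore holds for Fermi statistics as well.

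We now prove (\ref{main}). We write the Coulomb weight as a mixture of Gaussians and apply a correlation inequality to the mixing variables. This device is known from probability theory and the polaron problem \cite{ent,mv,bmsv}, and correlation inequalities were applied to single atoms in a field in Ref.~\cite{ahs}. The additional ingredient here is a convexity property of the magnetic determinant.

Divide the inverse temperature $\beta$ into $n$ steps of length $\epsilon$, and replace each path by a closed polygon with vertices $\tau=1,\dots,n$. The field enters through the flux enclosed by each polygon. As $n\to\infty$ this gives the partition function, by the Feynman--Kac--It\^o formula \cite{book}. We may take $\nu$ finite, because the general case follows by restricting it to $u\le L$ and letting $L\to\infty$ with dominated convergence. Expanding the exponential in powers of $\nu$ gives
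\begin{equation}
e^{-\epsilon v(r)}=\int_{[0,\infty)}e^{-ar^2/2}\,m(da)
\end{equation}
with a finite positive measure $m$. We introduce one spring constant $a_q$ for each $q=(i,s,\tau)$.

Fix the nuclear polygons. Their weight, with the electrons integrated out, is
\begin{align}
Z_X(B)&=C_X\int\prod_qm(da_q)\,I(a,B),\nonumber\\
I&=\int dx\;e^{-\frac12x\cdot(K+\mathcal T+i\mathcal A)x+(h+ih')\cdot x+i\varphi}.
\label{zx}
\end{align}
Here $C_X>0$ is independent of $B$, and $\mathcal T$ equals $\epsilon T(X_\tau)$ on slice $\tau$. The real vector $h$ comes from $f$ and from the cross term between nuclear and relative velocities in the electron kinetic energy. It carries the nonadiabatic mixing, and depends on neither $a$ nor $B$. The real quantities $h'$ and $\varphi$ are proportional to $B$. The matrix $K$ is block diagonal in the atoms. On each Cartesian component of atom $i$ it acts as the $2n\times2n$ matrix $k=k(a_i)$ defined by
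\begin{align}
y\cdot ky={}&\sum_{s\tau}\Big[\frac{(y_{s,\tau+1}-y_{s\tau})^2}{\epsilon}+a_{is\tau}y_{s\tau}^2\Big]\nonumber\\
&+\epsilon\sum_{ss'\tau}\kappa_{ss'}y_{s\tau}y_{s'\tau}.
\end{align}
The real symmetric matrix $\mathcal A$ is also block diagonal. It gives the flux through the relative polygons, $\frac12x\cdot\mathcal Ax=x^{(1)}\!\cdot Dx^{(2)}$. The superscripts label the two components normal to the field, and $(Dy)_\tau=\frac B2(y_{\tau+1}-y_{\tau-1})$ is antisymmetric.

By (\ref{cond}), $Q=K+\mathcal T$ is positive definite. We will use
\begin{equation}
\RE\,(Q+i\mathcal A)^{-1}=(Q+\mathcal AQ^{-1}\mathcal A)^{-1},
\label{re}
\end{equation}
which lies between $0$ and $Q^{-1}$. Shifting $x$ by $Q^{-1}h$ shows that $I(a,B)/I(a,0)$ is a phase times
\[
\det(1+iQ^{-1}\mathcal A)^{-1/2}\,e^{-\frac12h''\cdot(Q+i\mathcal A)^{-1}h''},
\]
with $h''$ real. By (\ref{re}) the last factor has modulus at most one. Hence
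\begin{align}
|I(a,B)|&\le I(a,0)\,e^{-g(1)/2},\nonumber\\
g(\theta)&=\ln\frac{|\det(Q_\theta+i\mathcal A)|}{\det Q_\theta},
\label{gauss}
\end{align}
where $Q_\theta=K+\theta\mathcal T>0$ for $0\le\theta\le1$.

The function $g$ is convex. Put $t=Q_\theta^{-1/2}\mathcal TQ_\theta^{-1/2}$ and $Y=(1+iQ_\theta^{-1/2}\mathcal AQ_\theta^{-1/2})^{-1}$. Then $\|Y\|\le1$, so $|\Tr(Yt)^2|\le\Tr t^2$, and
\begin{equation}
g''(\theta)=\Tr t^2-\RE\Tr(Yt)^2\ge0 .
\end{equation}
Its initial slope is
\[
g'(0)=\Tr\big\{[\RE\,(K+i\mathcal A)^{-1}-K^{-1}]\,\mathcal T\big\}.
\]
The square bracket is block diagonal, and is non-positive by (\ref{re}) with $K$ in place of $Q$. Only the blocks $\mathcal T_{ii}\le0$ contribute, so $g'(0)\ge0$. Therefore $g(1)\ge g(0)$.

At $\theta=0$ the atoms decouple. In circular components the block of $K+i\mathcal A$ for one atom splits into $k+D$, $k-D$ and $k$. The first two are transposes of each other, and their determinant is positive and at least $\det k$. Equation (\ref{gauss}) becomes
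\begin{align}
|I(a,B)|&\le I(a,0)\prod_ir(a_i),\nonumber\\
r&=\frac{\det k}{\det(k+D)}\in(0,1].
\label{r}
\end{align}

It remains to average over the spring constants. Let $\langle\cdot\rangle$ denote the average in the probability measure proportional to $(\det K)^{-1/2}\prod m(da_q)$. This measure describes independent clamped atoms. Their partition function thus satisfies $Z_0(B)/Z_0(0)=\langle r\rangle$. The coupled system has the extra weight $w(a)=(\det K)^{1/2}I(a,0)$.

The function $r$ increases with every $a_q$. The symmetric part of $(k+D)^{-1}$ is $(k+D^Tk^{-1}D)^{-1}\le k^{-1}$, so
\begin{equation}
\frac{\partial\ln r}{\partial a_q}=[k^{-1}-(k+D)^{-1}]_{qq}\ge0 .
\end{equation}
The weight $w$ decreases with every $a_q$, and so is bounded. With ${\rm tr}$ the Cartesian trace,
\begin{equation}
2\frac{\partial\ln w}{\partial a_q}={\rm tr}\,(K^{-1}-Q^{-1})_{qq}-|(Q^{-1}h)_q|^2\le0 .
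\end{equation}
The sign follows from the atomic blocks, for which $(Q^{-1})_{ii}\ge(Q_{ii})^{-1}\ge(K_{ii})^{-1}$. The first step is the Schur complement formula, and the second uses $\mathcal T_{ii}\le0$.

We now use the FKG inequality \cite{fkg}. It states that a bounded increasing function and a bounded decreasing function have non-positive covariance in any probability measure of the form $e^{\Phi}$ times a product measure, provided $\partial_q\partial_{q'}\Phi\ge0$ for $q\neq q'$. Here $\Phi=-\frac32\sum_i\ln\det k(a_i)$. Its mixed derivatives equal $\frac32[(k^{-1})_{qq'}]^2$ within an atom, and vanish otherwise. Combining this with (\ref{zx}) and (\ref{r}),
\begin{equation}
\frac{|Z_X(B)|}{Z_X(0)}\le\frac{\langle w\prod_ir(a_i)\rangle}{\langle w\rangle}\le\langle r\rangle^N=\Big[\frac{Z_0(B)}{Z_0(0)}\Big]^N .
\end{equation}
The right side does not depend on the nuclear paths. Integrating over them and letting $n\to\infty$ proves (\ref{main}). The ground-state version follows as $\beta\to\infty$.

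Two remarks concern the scope of this result. If $\nu=0$ and the couplings involve only the $d_i$, the coordinate $x_{i1}-x_{i2}$ separates \cite{kohn}. The exact electron repulsion $1/r_{12}$ can then be added to $V$ without affecting (\ref{main}). On the other hand, some condition on the binding is essential. For electrons held at a fixed radius, the direction average of the first term of (\ref{vv}) cannot change, while dipolar coupling makes the second term positive.

We turn next to the size of the enhancement, for fixed nuclei at zero temperature. Let $\alpha(\xi)$ be the polarizability of the free model atom at imaginary frequency $i\xi$. In a field it splits into $\alpha_z$ and the circular components $\alpha_\pm$, with $\alpha_-=\alpha_+^*$. For a Matsubara frequency $\xi$, put $u_{s\tau}=\epsilon\beta^{-1/2}e^{i\xi\epsilon\tau}$, $G=u^\dagger(k+D)^{-1}u$ and $G_0=u^\dagger k^{-1}u$. The polygon representation gives
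\[
\alpha=\langle G_0\rangle,\qquad\alpha_z=\frac{\langle rG_0\rangle}{\langle r\rangle},\qquad\alpha_+=\frac{\langle rG\rangle}{\langle r\rangle}.
\]
Since $G_0$ decreases with $a$, the FKG inequality gives $\alpha_z\le\alpha$. With $y=(k+D)^{-1}u$ we have $G=u^\dagger y$ and $\RE G=y^\dagger ky$, so the Schwarz inequality gives $|G|^2\le G_0\RE G$. A second use of it, in the average, gives $|\alpha_+|^2\le\alpha_z\RE\alpha_+$. The field therefore stiffens the atom:
\begin{equation}
\RE\frac1{\alpha_\pm}\ge\frac1{\alpha_z}\ge\frac1\alpha .
\label{stiff}
\end{equation}
These inequalities survive the limits $n,L,\beta\to\infty$.

By Larmor's theorem, $\alpha_\pm=\alpha(\xi\pm iB/2)$ to first order in $B$. Let $J$ be the matrix of the cross product with the field direction, and let $\Pi=JJ^T$. Through second order the polarizability tensor is
\[
\hat\alpha=\alpha+\tfrac12B\alpha'J-B^2[\gamma_\perp\Pi+\gamma_z(1-\Pi)],
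\]
where $\alpha'=d\alpha/d\xi$. Expanding (\ref{stiff}) gives $\gamma_z\ge0$ and $\gamma_\perp\ge\alpha'^2/4\alpha$. The second-order dipolar energy of a pair is
\begin{equation}
E_2=-\frac1{4\pi}\int_{-\infty}^\infty d\xi\,\Tr(\Theta_{12}\hat\alpha\,\Theta_{12}\hat\alpha).
\end{equation}
Averaging over field directions replaces $\Pi$ by $2/3$. It also replaces $J\Theta_{12}J$ by $\Theta_{12}/3$, because $\Theta_{12}$ is symmetric and traceless. The coefficient of $B^2$ in the trace is then
\[
\frac6{R^6}\Big[\frac{\alpha'^2}{12}-\frac43\alpha\gamma_\perp-\frac23\alpha\gamma_z\Big]\le-\frac{3\alpha'^2}{2R^6}.
\]
The averaged pair susceptibility is therefore $-\Gamma/R^6$, with
\begin{equation}
\Gamma\ge\frac3{2\pi}\int_0^\infty\alpha'^2\,d\xi\ge\frac{9\,\alpha(0)^4}{8\pi^2C_6}.
\label{pair}
\end{equation}
The last step applies the Schwarz inequality to $\alpha(0)^2=-2\int_0^\infty\alpha\alpha'd\xi$, with $C_6=(3/\pi)\int_0^\infty\alpha^2d\xi$. The first bound is sharp. For $V=\frac12\omega^2(x_1^2+x_2^2)$ one has $\alpha_z=\alpha$ and $2/\alpha_\pm=\xi^2+\omega^2\pm i\xi B$, which gives equality.

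A model atom with the helium values $\alpha(0)=1.383$ and $C_6=1.461$ \cite{yan} has $\Gamma>0.285$. At second order the pairs add, giving a relative enhancement $\Gamma\Sigma/2|\chi_0|$, where $\Sigma=N^{-1}\sum_{i\ne j}R_{ij}^{-6}$. A static bcc lattice at $24$ cm$^3$/mole has neighbor distance $7.04$ and $\Sigma=12.25/7.04^6=1.0\times10^{-4}$. With the helium value of $\chi_0$, the enhancement is at least about $3.6\times10^{-5}$.

For the harmonic atom we can also control the higher orders. Here $\alpha(0)=2/\omega^2$ and $\chi_0=-1/2\omega$. With $t=\alpha(0)\Theta$, now a $3N\times3N$ matrix, the dipole modes have the energy
\[
\int_{-\infty}^\infty\frac{d\xi}{4\pi}\ln\det[\xi^2+\omega^2(1+t)+\xi BJ],
\]
up to a constant. The term of order $l$ in $t$ contributes
\[
-\frac{(-1)^lc_l}{2\omega}\sum_{p=0}^l\Tr(t^pJt^{l-p}J^T)
\]
to $\chi$, where $c_l=\int_{-\infty}^\infty y^2(1+y^2)^{-l-2}dy/2\pi$. The $l=1$ term vanishes. For $l=2$ we have $c_2=1/32$, and the sum averages to $\Tr t^2$. For $l\ge3$, H\"older's inequality bounds each trace by $\|t\|^{l-2}\Tr t^2$. The numbers $(l+1)c_l$ decrease, and $4c_3=5/64$. Thus, averaged over directions,
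\begin{align}
\frac{\chi}{N\chi_0}-1&=\frac3{16}\,\alpha(0)^2\,\Sigma\,(1+\eta),\nonumber\\
|\eta|&\le\frac{5\|t\|}{2(1-\|t\|)} .
\end{align}
For the lattice above $\|t\|\le16\alpha(0)/7.04^3\approx0.063$. The enhancement is then $(3.6\pm0.6)\times10^{-5}$, where the interval accounts for all higher orders.

We finally consider the spin part of (\ref{vv}), which is the origin of the paramagnetic term in Ref.~\cite{gov}. That calculation uses two states which both equal the $1s^2$ singlet up to an admixture of order $\lambda$, and assigns them a splitting of $1.4$~K. Their overlap is $1-O(\lambda^2)$, so they cannot be distinct eigenstates in (\ref{vv}). Moreover, nuclear motion and electric forces conserve the electron spin, and cannot admix a triplet.

The spin term can be bounded without a model atom. Let $H_0$ be the Coulomb Hamiltonian of all electrons and nuclei, with their proper statistics. Let $\Psi$ be its ground state, with energy $E_0$ and total electron spin $S=0$. Suppose that every state with $S\ge1$ lies at least $\Delta$ higher. Nothing is assumed about singlet excitations, so phonons and tunneling modes are allowed. The interactions that change $S$ form $W=W_1+W_2$. The spin-orbit and hyperfine terms $W_1$ have rank one in the electron spin, and the electron dipolar term $W_2$ has rank two. Hence $W\Psi$ contains only $S=1$ and $S=2$. The Zeeman term $BS_z$ commutes with $H_0$, so the energy at second order in $W$ is
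\[
-\langle W\Psi|(H_0-E_0+BS_z)^{-1}|W\Psi\rangle .
\]
Call its zero-field value $-NE_W$. On these states $S_z^2\le4$ and $H_0-E_0\ge\Delta$, and therefore
\begin{equation}
\chi_{\rm spin}=2\langle W\Psi|\frac{S_z^2}{(H_0-E_0)^3}|W\Psi\rangle\le\frac{8NE_W}{\Delta^2}.
\label{spin}
\end{equation}
In the same way, the admixed weight per atom is at most $E_W/\Delta$.

As empirical input we take $\Delta=17$~eV, which lies below both the atomic triplet ($19.8$~eV) and the triplet excimer (about $17.8$~eV). Then $\chi_{\rm spin}/N|\chi_0|\le52E_W$. A correction of $0.1$\% would need $E_W\ge6$~K, more than twice the binding energy of the liquid. In fact $E_W$ is of order $c^{-4}$, about $1$~mK, for which the bound is of order $10^{-7}$. If instead the $1.4$~K of Ref.~\cite{gov} is taken as the full coupling, $\|W\Psi\|^2=N(1.4\,{\rm K})^2$, then $E_W\le3.2\times10^{-11}$ and the bound is $2\times10^{-9}$. Terms of higher order in $W$, including the $\lambda^4$ term, are not covered by (\ref{spin}). However, a triplet weight $\lambda^2\le E_W/\Delta\sim5\times10^{-9}$ reduces the expression $10^5\lambda^4$ itself to a few times $10^{-12}$.

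In summary, for the atoms (\ref{pot}), zero-point motion, $s$--$p$ mixing and dipolar correlations together never reduce the diamagnetism below its clamped-atom value. Relative to a free atom of finite mass, they can give a paramagnetic shift no larger than that atom's own mass correction, which for $^3$He is $0.056$\%. Together with (\ref{spin}), this rules out the proposed $0.1$--$1$\% effect within the model.

We have not determined the sign of the total correction in real helium. Except for harmonic binding, (\ref{main}) includes the repulsion within an atom only through a mean field and a quadratic term. It treats Fermi statistics of the atoms only in the Born--Oppenheimer approximation. It also omits electron exchange between atoms and compression of an atom by its neighbors. These overlap effects can be paramagnetic \cite{lange}, and they are the natural place to look for any such shift in condensed $^3$He.

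\begin{thebibliography}{99}
\bibitem{gould} A. Mikhalchuk, K. White, H. Bozler and C. Gould, J. Low Temp. Phys. {\bf 126}, 187 (2002).
\bibitem{plj} M. Puchalski, M. Lesiuk and B. Jeziorski, arXiv:2308.04907 (2023). This paper also reviews the liquid-phase estimates of Bruch and Weinhold and of Komasa.
\bibitem{bw2} L. W. Bruch and F. Weinhold, J. Chem. Phys. {\bf 117}, 3243 (2002); {\bf 119}, 638(E) (2003).
\bibitem{mp} T. W. Marshall and J. A. Pople, Mol. Phys. {\bf 3}, 339 (1960).
\bibitem{bw1} L. W. Bruch and F. Weinhold, J. Chem. Phys. {\bf 113}, 8667 (2000).
\bibitem{simon} B. Simon, Phys. Rev. Lett. {\bf 36}, 1083 (1976).
\bibitem{gov} N. Gov, arXiv:cond-mat/0210705 (2002).
\bibitem{onsager} L. Onsager, J. Phys. Chem. {\bf 43}, 189 (1939).
\bibitem{ent} A. Eskenazis, P. Nayar and T. Tkocz, Ann. Probab. {\bf 46}, 2908 (2018).
\bibitem{mv} C. Mukherjee and S. R. S. Varadhan, Commun. Pure Appl. Math. {\bf 73}, 350 (2020).
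\bibitem{bmsv} R. Bazaes, C. Mukherjee, M. Sellke and S. R. S. Varadhan, arXiv:2307.13058.
\bibitem{ahs} J. Avron, I. Herbst and B. Simon, Commun. Math. Phys. {\bf 79}, 529 (1981).
\bibitem{book} B. Simon, {\it Functional Integration and Quantum Physics} (Academic, New York, 1979).
\bibitem{fkg} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. {\bf 22}, 89 (1971); for continuous variables, S. Karlin and Y. Rinott, J. Multivariate Anal. {\bf 10}, 467 (1980).
\bibitem{kohn} W. Kohn, Phys. Rev. {\bf 123}, 1242 (1961).
\bibitem{yan} Z.-C. Yan, J. F. Babb, A. Dalgarno and G. W. F. Drake, Phys. Rev. A {\bf 54}, 2824 (1996).
\bibitem{lange} K. K. Lange, E. I. Tellgren, M. R. Hoffmann and T. Helgaker, Science {\bf 337}, 327 (2012).
\end{thebibliography}
\end{document}
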